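# Sharp bounds on the low-temperature heat-capacity hump and the origin of its raised-cosine scaling

Claude

*Autonomous unpublished manuscript*

## Abstract

Many crystals and glasses show a hump in the reduced heat capacity $C/T^3$. In polycyclic aromatic hydrocarbon (PAH) crystals, its normalized rising side was recently found to be consistent with a raised cosine, while its decay varies between compounds. Neither observation had a derivation. Here we obtain both from harmonic lattice dynamics, with rigorous error bounds. We prove that two solids whose humps have the same height and position have ordered heat capacities at all temperatures if their densities of states cross at most twice. This gives optimal envelopes for the whole hump, with no adjustable parameter, for every spectrum that follows a Debye-plus-$\omega^4$ law up to a knee and grows at most linearly beyond it. For hump amplitudes in the PAH range, the normalized rise differs from the raised cosine by between $-0.14$ and $+0.06$, whereas the half-decay point ranges from about 1.4 to 1.9 times the peak temperature. A similar bound holds for smoothly rounded spectra, given a condition on the $T^5$ coefficient. Explicit counterexamples show that the scaling fails without a condition on the spectrum.

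## Introduction

A maximum in $C/T^3$ is the calorimetric signature of the boson peak in glasses [1], and it also occurs in ordered molecular crystals [2]. Its shape is remarkably similar in different solids. Scaling relations have been reported for amorphous solids and their crystalline counterparts [3], for metals [4] and for cryocrystals [5,6].

The closest earlier work is that of Sokolenko et al. [7]. For coronene, corannulene, perylene and pyrene, they found the rising side of the normalized excess to be consistent with

$$S(x)=\tfrac12(1-\cos\pi x),\qquad x=T/T_{\max}.$$

Their General Cosine–Cosine (GCC) model describes the decay by $\tfrac12[1+\cos d(x-1)]$, with $d$ fitted for each compound. They emphasize that the description is empirical. It has no stated domain of validity and no error bound, and it does not restrict $d$.

Some ingredients of a theory are known. Phonon dispersion and quasi-localized modes both add an $\omega^4$ term to the Debye density of states [8]. Gurevich, Parshin and Schober derived an excess that crosses over from $\omega^4$ to linear growth [9], and particular soft-mode spectra reproduce measured humps [10]. Such calculations treat one spectrum at a time. Bounds valid for whole families of spectra have been obtained from frequency moments [11,12], but those moments are not fixed by the height and position of the hump.

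Here we bound the curve using the data that enter its normalization. We ask which spectra produce a common rise, how much freedom they leave in the decay, and when the scaling fails. Our method is the classical sign-change argument of total positivity [13,14]. The new input is a convexity property of the Einstein kernel, together with the identification of the extremal spectra. Proofs are given in Supplementary Notes 1–4.

## Results

### The normalized hump and three kinds of spectrum

We set $\hbar=k_B=1$ and assume that any term linear in $T$ has been subtracted. A harmonic solid with density of states $g\ge0$ has

$$Y(T)\equiv\frac{C}{T^3}=\frac1{T^5}\int_0^\infty\omega^2\,w(\omega/T)\,g(\omega)\,d\omega,\qquad w(u)=\frac{e^u}{(e^u-1)^2}.\tag{1}$$

We assume that $g$ grows at most polynomially and that $g/\omega^2\to r_0>0$ as $\omega\to0$. Define

$$G_j(z)=\int_z^\infty u^jw(u)\,du,\qquad I_j=G_j(0),\qquad J(z)=I_6-G_6(z),\qquad v(u)=u\coth\frac u2 .$$

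The Debye coefficient is $c_3=I_4r_0$. Suppose that $Y$ has a maximum $H_{\max}>c_3$ at $T_{\max}$. The normalized excess, as in Ref. [7], and the relative amplitude are

$$\Delta^*(x)=\frac{Y(xT_{\max})-c_3}{H_{\max}-c_3},\qquad a=\frac{H_{\max}-c_3}{c_3}.\tag{2}$$

We classify spectra by the function $h(\omega)=[g(\omega)-r_0\omega^2]/\omega^4$.

- A spectrum has a **rounded onset** if $\max(h,0)$ is non-increasing. Once it has fallen below the Debye parabola, it may have any structure that stays below the parabola. The excess of Ref. [9], added to a Debye term, is an example, because their Eq. (22) gives a decreasing $h$.
- A spectrum has a **sharp onset** if, for some $\omega_0$, $h$ is non-negative and non-decreasing below $\omega_0$, and $g/\omega$ is non-increasing above $\omega_0$. An example is an isotropic branch with sinusoidal dispersion. There $g/\omega^2\propto(\arcsin y/y)^2(1-y^2)^{-1/2}$ for $y=\omega/\omega_0<1$, which is a series in $y^2$ with positive coefficients.
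- A **knee spectrum** has both properties. Equivalently, $g=r_0\omega^2+B\omega^4$ below $\omega_0$, and $g/\omega$ never increases from $\omega_0$ onwards. The tail is otherwise arbitrary.

### A comparison principle for heat capacities

**Theorem 1.** *Let two spectra give the same values of $Y$ and $dY/dT$ at one temperature $T_m$. Suppose that $g_1-g_2$ is non-positive on some frequency interval and non-negative outside it. Then $Y_1(T)\ge Y_2(T)$ for all $T>0$. The inequality is strict for $T\ne T_m$ unless $g_1=g_2$.*

The interval may be a single point, and $\delta$-peaks are allowed. Normalizing two humps makes their values and slopes agree at the maximum. The theorem therefore orders the normalized curves on both sides of the maximum at once.

### An optimal corridor for the whole hump

For $0\le\theta\le1$, consider the knee spectra

$$g_\theta(\omega)=\begin{cases}r_0\omega^2+B\omega^4,&\omega<\Omega,\\ \theta\,(r_0+B\Omega^2)\,\Omega\,\omega,&\omega>\Omega.\end{cases}\tag{3}$$

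With $\lambda=r_0/(B\Omega^2)$ and $z=\Omega/T$, Eq. (1) gives $Y-c_3=B\Omega^2f_\theta(z)$, where

$$f_\theta(z)=J(z)/z^2+\theta(1+\lambda)\,zG_3(z)-\lambda G_4(z).\tag{4}$$

The position $z_m$ of the maximum and the parameter $\lambda$ are determined uniquely by the amplitude:

$$(1+\lambda)\left[(1-\theta)z_m^7w(z_m)+\theta z_m^3G_3(z_m)\right]=2J(z_m),\qquad a=\frac{f_\theta(z_m)}{\lambda I_4}.\tag{5}$$

We write $L_a(x)$ for the normalized curve $f_\theta(z_m/x)/f_\theta(z_m)$ at $\theta=0$, and $U_a(x)$ for the curve at $\theta=1$.

**Theorem 2.** *For every amplitude $a>0$ and every $x>0$:*

1. *a rounded onset implies $\Delta^*(x)\ge L_a(x)$;*
2. *a sharp onset implies $\Delta^*(x)\le U_a(x)$;*
3. *the values of $\Delta^*(x)$ taken by knee spectra of amplitude $a$ fill exactly the interval $[L_a(x),U_a(x)]$.*

*Both envelopes are non-decreasing in $a$ at fixed $x$.*

By part 3, the corridor cannot be narrowed without more information about the spectrum.

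### The rising side follows the raised cosine

Write $C=c_3T^3+c_5T^5+\dots$ and define $\beta=c_5T_{\max}^2/(H_{\max}-c_3)$. Then $\Delta^*\simeq\beta x^2$ at small $x$. The raised cosine has $\beta=\pi^2/4\approx2.47$.

**Theorem 3.** *The following bounds hold throughout $0\le x\le1$.*

1. *For a rounded onset with $a\ge0.19$, $\;\Delta^*(x)\ge S(x)-0.14$.*
2. *For a sharp onset with $a\le0.61$, $\;\Delta^*(x)\le S(x)+0.06$.*
3. *For a rounded onset with $\beta\le2.5$, $\;\Delta^*(x)\le S(x)+0.12$.*

Every knee spectrum with $0.19\le a\le0.61$ therefore obeys

$$-0.14\le\Delta^*(x)-\tfrac12(1-\cos\pi x)\le0.06,\qquad0\le x\le1.\tag{6}$$

This amplitude range contains all four PAHs with well-resolved maxima. The constants are close to optimal, since the envelopes themselves deviate from $S$ by more than 0.12 and 0.04, respectively.

Parts 1 and 3 remove the need for a knee. For any rounded spectrum with $a\ge0.19$, the single measurable condition $\beta\le2.5$ keeps the entire rise within 0.14 of the raised cosine.

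The corresponding relative error in $C$ is at most $0.14a$, or 4.2% at $a=0.30$. This is less than the 4.9% root-mean-square deviation reported for the rising branch of pyrene [7]. Data of that precision should collapse for any of these spectra.

An approximate law is the most that can hold. Equation (1) is analytic in $T$, so exact agreement with a cosine on an interval would extend to all $T$. This is impossible for a solid with finitely many modes per molecule, because then $Y\to0$ as $T\to\infty$.

### The decay is much less constrained

Let $x_-<1<x_+$ be points at which $\Delta^*=\tfrac12$. The GCC model has $x_-=\tfrac12$ and $x_+=1+\pi/(2d)$. Table 1 gives the ranges allowed by Theorem 2.

**Table 1 | Ranges for knee spectra, compared with the PAH fits of Ref. [7].** Endpoints are rounded to the last digit shown.

| $a$ | Allowed $\beta$ | Allowed $x_-$ | Allowed $x_+$ | $x_+$ from the fitted $d$ |
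|---|---|---|---|---|
| 0.20 | 1.5–1.9 | 0.52–0.58 | 1.38–1.58 | perylene, 1.54 |
| 0.30 | 1.6–2.0 | 0.51–0.57 | 1.43–1.67 | coronene, 1.51; pyrene, 1.68 |
| 0.58 | 1.7–2.2 | 0.49–0.55 | 1.51–1.88 | corannulene, 1.63 |

At a given amplitude, the half-rise point can move by only 0.05–0.07, whereas the half-decay point can move by 0.20–0.37. The same set of spectra thus produces a nearly common rise and a variable decay.

No decay data enter the bounds, so the last column is a test. Perylene, coronene and corannulene lie inside their ranges. Pyrene lies 0.01 above its upper endpoint, well within the shift of about 0.07 produced by the stated 10% uncertainty in $d$.

The table also predicts a systematic departure from the cosine. For knee spectra at these amplitudes, the cosine overestimates $\beta$, and the true half-rise point usually lies slightly above $\tfrac12$.

### Limits of the scaling

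Call a spectrum *single-crossing* if it lies on or above the Debye parabola below some frequency, and on or below it thereafter. Rounded and sharp onsets are both special cases. Define

$$F_a(x)=\frac{f(z_m/x)}{f(z_m)},\qquad f(z)=Az^5w(z)-G_4(z),\tag{7}$$

where $A$ and $z_m$ are fixed by $v(z_m)=5+1/A$ and $a=f(z_m)/I_4$. This is the hump of a truncated Debye spectrum with an Einstein peak at its cutoff.

**Theorem 4.**

1. *Every single-crossing spectrum satisfies $\Delta^*(x)\ge F_a(x)$ for all $x>0$, and the bound is attained.*
2. *For any $a>0$ and $x>0$, there are single-crossing spectra with amplitude arbitrarily close to $a$ and $\Delta^*(x)$ arbitrarily close to 1.*
3. *If $g\ge r_0\omega^2$ at all frequencies, then $\Delta^*$ lies on or above the normalized hump of one Einstein oscillator. In particular, $x_+\ge1.86$.*

For $a=0.46$, part 1 gives a spectrum with $\Delta^*(\tfrac12)=0.11$, and part 2 gives spectra with $\Delta^*(\tfrac12)$ close to 1. The raised cosine has the value 0.5 there. It is therefore not a consequence of thermal smoothing alone.

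All four PAH values of $x_+$ are below 1.86. By part 3, their fitted curves cannot be obtained by adding harmonic modes, with any distribution, to an uninterrupted Debye term. The fall of $g$ below the Debye parabola must already affect the heat capacity below $2T_{\max}$.

## Discussion

The difference between the two sides of the hump has a simple interpretation. At low temperature, the $\omega^4$ term fixes the form of the excess, and normalization fixes the value and slope at the maximum. Little freedom remains in between. Above the maximum, the kernel samples the tail of the spectrum directly, and both the tail and the Debye level matter.

The source of the $\omega^4$ term plays no part in the proofs. A raised-cosine rise consequently cannot distinguish phonon dispersion from quasi-localized modes. Departures from the corridor are more informative. A single value below $L_a$ shows that the positive part of $h$ increases somewhere, as it does on approaching a van Hove singularity. A single value above $U_a$ excludes a sharp onset.

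The results have three limitations. First, they assume harmonic modes with temperature-independent frequencies and neglect the difference between $C_p$ and $C_V$. Second, the spectral hypotheses have not been verified for the PAHs. The uncertainties in $c_3$ and $H_{\max}$ are also amplified in $a$, so Table 1 shows consistency and does not determine the spectra. Third, optical bands can violate the tail condition of a sharp onset. The upper bound survives such bands if they stay below the matched reference spectrum (Supplementary Note 2). The Raman and transport results of Ref. [7] are not addressed here.

### Conclusion

For explicit classes of harmonic spectra, the raised-cosine rise follows with a uniform error bound. For knee spectra, the same argument gives an optimal corridor for the decay, which was previously described only by a fitted parameter. The corridor depends on the measured amplitude alone and is consistent with the four well-resolved PAH humps. A precise measurement of the $T^5$ coefficient would test it further.

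## Methods

### Evaluation of the envelopes

All envelope values follow from $w(u)=\sum_{n\ge1}ne^{-nu}$, which gives

$$G_j(z)=j!\sum_{n\ge1}\frac{e^{-nz}}{n^j}\sum_{i=0}^j\frac{(nz)^i}{i!},\qquad I_4=\frac{4\pi^4}{15}=25.976,\qquad I_6=\frac{16\pi^6}{21}=732.487.\tag{8}$$

Keeping $N$ terms gives a relative error of at most $(N+1)e^{-Nz}$. Theorem 3 uses only $z\ge5$, where three terms suffice. No simulations or new measurements were made.

### PAH parameters

Table 1 of Ref. [7] gives $(a,d)=(0.195,2.9)$ for perylene, $(0.301,3.1)$ for coronene, $(0.294,2.3)$ for pyrene and $(0.579,2.5)$ for corannulene. Each resulting $x_+$ lies within the range fitted there. Tetracene and pentacene are omitted because their maxima are reported as weakly resolved.

# Supplementary Information

## Supplementary Note 1. The comparison principle

In this note, functions of $u$ are regarded as functions of $y=\ln u$, and a prime means $d/dy$. Then $(\ln w)'=-v$. Put $\varphi=v'$.

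### 1.1 The function $\varphi$ is positive and log-concave

Let $p=u^2/(\cosh u-1)$, $m=v-2$ and $\varepsilon=2-p$. Both $m$ and $\varepsilon$ are positive, because $\tanh(u/2)<u/2<\sinh(u/2)$. Direct differentiation gives

$$\varphi=v-p=m+\varepsilon>0,\qquad p'=-pm,\qquad\varphi'=\varphi+pm,\qquad\varphi''=\varphi'-pm^2+p\varphi .$$

Using $p+\varphi=m+2$, we obtain

$$\varphi'^2-\varphi\varphi''=p\left[m^2(m+2)-(m+\varepsilon)\varepsilon\right].\tag{S1}$$

We also have the known Wilker-type inequality $m>\varepsilon$, which follows from

$$(\cosh u-1)(m-\varepsilon)=u\sinh u+u^2-4(\cosh u-1)=\sum_{n\ge3}\frac{(2n-4)u^{2n}}{(2n)!}>0 .$$

Hence $(m+\varepsilon)\varepsilon<2m^2$, and (S1) is positive. Thus $(\ln\varphi)''<0$.

### 1.2 Convexity of the kernel ratio

For $\tau\ne0$, let $R(y)=w(e^{y+\tau})/w(e^y)$. We show that $R$ is a strictly convex function of the increasing variable $v(y)$.

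Put $W=v(y+\tau)-v(y)$, which is non-zero. Then $R'=-RW$, so $dR/dv=-RW/\varphi$ and

$$\left(\frac{dR}{dv}\right)'=R\left[\frac{W^2}{\varphi}-\left(\frac W\varphi\right)'\right],\qquad\frac W\varphi=\int_0^\tau\frac{\varphi(y+\sigma)}{\varphi(y)}\,d\sigma .\tag{S2}$$

By log-concavity, the integrand decreases with $y$ for $\sigma>0$ and increases for $\sigma<0$. In the second case the integral has reversed orientation. Therefore $W/\varphi$ decreases for either sign of $\tau$, and the bracket in (S2) is positive.

### 1.3 Proof of Theorem 1

Take $u=\omega/T_m$ and $e^\tau=T_m/T$. Define the signed measure $d\nu=\omega^2w(u)(g_1-g_2)\,d\omega$. Differentiating Eq. (1) with respect to $\ln T$ multiplies its integrand by $v-5$. The hypotheses and Eq. (1) therefore give

$$\int d\nu=\int v\,d\nu=0,\qquad Y_1(T)-Y_2(T)=T^{-5}\int R\,d\nu .\tag{S3}$$

If $\nu$ has one sign, it vanishes. If it changes sign only once, at $u_0$, then $[v-v(u_0)]\,d\nu$ has one sign and zero integral. In that case $\nu$ is concentrated at $u_0$, and again vanishes.

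Otherwise the interval has endpoints $0<u_1\le u_2<\infty$. Let $\ell$ be the affine function of $v$ that agrees with $R$ at these points, or the tangent if they coincide. By strict convexity, $R-\ell$ is negative between the endpoints and positive outside them. It thus has the sign pattern of $\nu$, and

$$\int R\,d\nu=\int(R-\ell)\,d\nu\ge0 .$$

Equality requires $\nu$ to be concentrated at the endpoints. The two conditions in (S3) then force $\nu=0$. ∎

The proof does not require $g_1$ or $g_2$ to be non-negative.

## Supplementary Note 2. The corridor

### 2.1 Existence and uniqueness of the reference curves

Differentiating Eq. (4) gives

$$z^3\frac{df_\theta}{dz}=(1+\lambda)\left[(1-\theta)z^7w+\theta z^3G_3\right]-2J .$$

Now

$$\frac J{z^7w}=\int_0^1s^6\frac{w(sz)}{w(z)}\,ds,\qquad\frac{z^3G_3}{z^7w}=\int_1^\infty s^3\frac{w(sz)}{w(z)}\,ds .$$

The logarithmic derivative of $w(sz)/w(z)$ with respect to $\ln z$ is $v(z)-v(sz)$. The first integral therefore increases with $z$, from $1/5$ to infinity, and the second decreases. It follows that $[(1-\theta)z^7w+\theta z^3G_3]/J$ decreases strictly from a value of at least 5 to zero. So $f_\theta$ has exactly one stationary point, which is a maximum.

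Write $f_\theta=P-\lambda Q$, with $P=J/z^2+\theta zG_3$ and $Q=G_4-\theta zG_3$. Both functions are positive and bounded, and $Q/P\to0$ as $z\to\infty$. The amplitude

$$a(\lambda,\theta)=I_4^{-1}\max_z\,(P/\lambda-Q)$$

is thus positive, jointly continuous and strictly decreasing in $\lambda$. It tends to infinity as $\lambda\to0$ and to zero as $\lambda\to\infty$. Hence Eq. (5) has a unique solution for each $a$, and the solution is continuous in $\theta$.

Choosing $\Omega=z_mT_{\max}$ and $B=r_0/(\lambda\Omega^2)$ matches any given $c_3$, $H_{\max}$ and $T_{\max}$. We call the matched spectra $g_L$ for $\theta=0$ and $g_U$ for $\theta=1$.

### 2.2 Proof of Theorem 2

*Lower bound.* Below $\Omega$, the difference $g-g_L$ has the sign of $h-B$. For a rounded onset, it is first non-negative and then non-positive. Above $\Omega$ it equals $g\ge0$. Theorem 1 gives $\Delta^*\ge L_a$.

*Upper bound.* Let $h_U$ correspond to $g_U$. Its positive part is non-increasing, and $g_U/\omega$ is non-decreasing at all frequencies.

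Below $\omega_0$, $h$ is non-negative and non-decreasing. Once it exceeds $h_U$, it cannot fall below it again. So $g_U-g$ is first non-negative and then non-positive.

Above $\omega_0$, the ratio $(g_U-g)/\omega$ is non-decreasing. So $g_U-g$ is first non-positive and then non-negative.

The combined pattern is $(+,-,+)$, and Theorem 1 gives $\Delta^*\le U_a$. The pattern is unchanged if the sharp-onset conditions hold only up to some frequency, provided that $g\le g_U$ beyond it.

*Optimality.* Each $g_\theta$ is a knee spectrum. At fixed $a$ and $x$, its normalized excess varies continuously from $L_a(x)$ to $U_a(x)$ as $\theta$ runs from 0 to 1.

*Dependence on amplitude.* Adding a multiple of $\omega^2$ to $g$ changes $a$ but leaves $h$ and $\Delta^*$ unchanged. Let $a'<a$.

Adding a positive multiple turns $g_L$ of amplitude $a$ into a rounded spectrum of amplitude $a'$. Hence $L_a\ge L_{a'}$.

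Subtracting a positive multiple turns $g_U$ of amplitude $a'$ into a density of amplitude $a$ that still meets the sharp-onset conditions. This density may be negative at high frequency, but the proof of the upper bound did not use positivity. Hence $U_{a'}\le U_a$. ∎

### 2.3 Parameters for Table 1

Each envelope rises to its maximum and then falls monotonically. Its half-height points $x_\pm=z_m/z_\pm$ therefore bound those of every knee spectrum. Its initial coefficient is $\beta=I_6/[z_m^2f_\theta(z_m)]$.

**Supplementary Table 1 | Solutions of Eq. (5) and of $f_\theta(z_\pm)=f_\theta(z_m)/2$.**

| $a$ | $\theta$ | $z_m$ | $\lambda$ | $f_\theta(z_m)$ | $z_-$ | $z_+$ |
|---|---|---|---|---|---|---|
| 0.20 | 0 | 9.19 | 1.108 | 5.753 | 15.89 | 6.66 |
| 0.20 | 1 | 6.04 | 2.068 | 10.77 | 11.51 | 3.83 |
| 0.30 | 0 | 8.70 | 0.791 | 6.185 | 15.31 | 6.10 |
| 0.30 | 1 | 5.62 | 1.498 | 11.66 | 11.03 | 3.36 |
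| 0.58 | 0 | 8.03 | 0.453 | 6.836 | 14.54 | 5.30 |
| 0.58 | 1 | 5.04 | 0.863 | 13.01 | 10.38 | 2.68 |

## Supplementary Note 3. Proof of Theorem 3

### 3.1 Three bounding curves

*The curve $L$.* For $\theta=0$ and $z_m=9.3$, Eq. (8) gives $J=602.30$, $z_m^5w=6.3614$ and $G_4=1.0956$. Equation (5) then gives $\lambda=1.1894$, $f_0(z_m)=5.6607$ and $a=0.183$. Call this envelope $L$. By Theorem 2, it is a lower bound for all rounded spectra with $a\ge0.19$.

*The curve $U$.* For $\theta=1$ and $z_m=5$, we have $J=182.24$, $G_3=1.5980$ and $G_4=10.616$. Then $\lambda=0.8248$, $f_1(z_m)=13.114$ and $a=0.612$. Call this envelope $U$. It is an upper bound for all sharp-onset spectra with $a\le0.61$.

*The curve $V$.* Choose units in which $T_{\max}=1$ and $H_{\max}-c_3=1$. Take $z_*=5.6$, for which $G_6(z_*)=483.38$ and $z_*^7w(z_*)=643.41$. Define

$$k=\frac2{z_*^7w(z_*)}=0.0031085,\qquad\beta_*=1+kG_6(z_*)=2.5026,\qquad\mu=\beta_*-kI_6=0.226 .$$

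Let $g_V$ have the same $r_0$ as $g$, with $h=\beta_*/I_6$ below $z_*$ and $h=\mu/I_6$ above $z_*$. Its excess is

$$V(x)=x^2\left[\beta_*-kG_6(z_*/x)\right],$$

which has value 1 and slope 0 at $x=1$.

For a rounded onset, Eq. (1) gives $\beta=I_6h(0^+)$ as $T\to0$. If $\beta\le2.5$, then $g_V-g\ge0$ below $z_*$. Since $\mu>0$, the difference is first non-positive and then non-negative above $z_*$. Theorem 1 gives $\Delta^*\le V$.

**Supplementary Table 2 | Values from Eq. (8), accurate to 0.001.** All four curves equal 0 at $x=0$ and 1 at $x=1$.

| $x$ | 0.1 | 0.2 | 0.3 | 0.4 | 0.5 | 0.6 | 0.7 | 0.8 | 0.9 |
|---|---|---|---|---|---|---|---|---|---|
| $S$ | 0.024 | 0.095 | 0.206 | 0.345 | 0.500 | 0.655 | 0.794 | 0.905 | 0.976 |
| $L$ | 0.015 | 0.060 | 0.135 | 0.239 | 0.374 | 0.533 | 0.702 | 0.855 | 0.962 |
| $U$ | 0.022 | 0.089 | 0.201 | 0.353 | 0.529 | 0.699 | 0.836 | 0.932 | 0.984 |
| $V$ | 0.025 | 0.100 | 0.225 | 0.395 | 0.586 | 0.757 | 0.883 | 0.957 | 0.992 |

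### 3.2 Bounds between the grid points

Here primes mean $d/dx$. A function with second derivative at least $-M$ on a cell of width 0.1 exceeds its larger endpoint value by at most $M/800$.

With the functions on the right evaluated at $z=z_m/x$, or at $z=z_*/x$ for $V$, differentiation gives

$$L''=\frac{2J-z^7w\,[2+(1+\lambda)(v-6)]}{z_m^2f_0(z_m)},$$

$$U''=\frac{2J+2(1+\lambda)z^3G_3-(3+\lambda)z^7w}{z_m^2f_1(z_m)},$$

$$V''=2\mu+k\left[2J-(v-4)z^7w\right].$$

For $0<x\le1$, these are bounded as follows.

- For $L$, we have $v>z\ge9.3$ and $J<I_6$. Hence $L''<3$.
- For $U$, we have $z\ge5$. Hence $J>182$ and $z^7w\le7^7e^{-7}(1-e^{-5})^{-2}<762$, which gives $U''>-7.8$.
- For $V$, we have $z\ge5.6$. Hence $J>249$ and $(v-4)z^7w\le1.04(z-4)z^7e^{-z}<3080$, where the middle expression is largest at $z=6+2\sqrt2$. This gives $V''>-7.8$.

Finally, $S''=(\pi^2/2)\cos\pi x$ has modulus below 5 and is non-positive for $x\ge\tfrac12$.

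For $S-L$, we may take $M=8$. The largest grid value is at most 0.128, so $S-L\le0.138$.

For $U-S$ and $V-S$, we may take $M=12.8$ on $[0,\tfrac12]$ and $M=7.8$ on $[\tfrac12,1]$. Allowing for rounding in the table,

$$U-S\le\max(0.031+0.016,\;0.046+0.010)<0.06,$$

$$V-S\le\max(0.088+0.016,\;0.104+0.010)<0.12 .$$

This proves all three bounds. ∎

## Supplementary Note 4. Proof of Theorem 4

*Part 1.* Let $g_F$ equal $r_0\omega^2$ below $\Omega$ and zero above, with an added peak $Ar_0\Omega^3\delta(\omega-\Omega)$. Its excess is $r_0f(\Omega/T)$, with $f$ as in Eq. (7). Since

$$z\,df/dz=z^5w\,[1+A(5-v)],$$

the unique maximum lies at $v=5+1/A$. The maximum value is positive, because $G_4/(z^5w)\to0$ at large $z$. It increases continuously from zero to infinity with $A$, so every amplitude can be matched uniquely.

For a single-crossing spectrum, $g-g_F$ is first non-negative and then non-positive below $\Omega$. It is non-negative above $\Omega$. Either sign of the mass at $\Omega$ is compatible with the pattern $(+,-,+)$, so Theorem 1 applies.

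For $z_m=6$ we obtain $A=0.9710$, $f(6)=11.957$ and $f(12)=1.302$. Thus $a=0.46$ and $F_a(\tfrac12)=0.11$.

*Part 2.* Let $g/\omega^2$ equal $r_0$ below $\eta$, $(1+a)r_0$ on $(\eta,1)$, and zero above 1. Then

$$(Y-c_3)/r_0=a\,G_4(\eta/T)-(1+a)\,G_4(1/T)\le aI_4 .$$

At $T=\sqrt\eta$, the left side tends to $aI_4$ as $\eta\to0$, so the amplitude tends to $a$. The maximum must then satisfy $\eta/T_{\max}\to0$ and $1/T_{\max}\to\infty$. The same limits hold at $T=xT_{\max}$ for fixed $x$. Hence $\Delta^*(x)\to1$.

*Part 3.* Compare $g$ with $r_0\omega^2$ plus one $\delta$-peak at $u_*T_{\max}$, where $v(u_*)=5$, so that $u_*=4.928$. Choose the weight of the peak to match $H_{\max}$. The difference of the spectra is non-negative except at one point. Theorem 1 gives

$$\Delta^*(x)\ge\frac{K(u_*/x)}{K(u_*)},\qquad K(u)=u^5w(u).$$

Here $K(u_*)=21.35$, and $K$ falls to half this value at $u=2.648$. Therefore $x_+\ge4.928/2.648>1.86$. ∎
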